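\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[A short proof of the KPZ relation]{A short proof of the KPZ relation in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee proved that the fluctuation and wandering exponents of first-passage percolation on $\zz^d$ satisfy $\chi=2\xi-1$, provided that the upper and lower versions of each exponent agree. We give a short proof of his theorem. It needs no rate of convergence to the limit shape, and it treats all values of $\chi$ at once. The harder inequality comes from a contraction estimate, and is obtained without assuming that any two exponents agree.
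\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge 2$, and attach i.i.d.\ non-negative weights $t_e$ with an atomless law to the nearest-neighbor edges of $\zz^d$. Paths are taken to be self-avoiding, and the weight $t(P)$ of a path $P$ is the sum of the weights of its edges. The passage time $T(x,y)$ is the least weight of a path from $x$ to $y$. Almost surely it is attained by exactly one path, the geodesic $G(x,y)$. We write $|\cdot|$ for the Euclidean norm, and $D(x,y)$ for the largest distance from a point of $G(x,y)$ to the line segment with endpoints $x$ and $y$.

One expects $T(0,v)$ to fluctuate on a scale $|v|^\chi$, and $D(0,v)$ to be of size $|v|^\xi$. The KPZ relation, named after \cite{kpz86}, is the prediction that
\[
\chi=2\xi-1
\]
in every dimension. A version of the inequality $\chi\ge 2\xi-1$ was proved by Newman and Piza \cite{np95}, and lower bounds on $\xi$ by Licea, Newman and Piza \cite{lnp96}. Chatterjee \cite{chatterjee13} defined an upper and a lower version of each exponent, and proved the full relation when the two versions agree. He treats $0<\chi<1/2$, $\chi=1/2$ and $\chi=0$ separately, and assumes that the weights are `nearly gamma' in the sense of \cite{br08}.

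The simplest earlier proof known to us uses the work of Auffinger and Damron \cite{ad14}. They gave a shorter argument for $\chi\le 2\xi-1$ when $\chi>0$, which removes the nearly gamma assumption, and they rely on \cite{chatterjee13} for the case $\chi=0$ and for the reverse inequality. All three parts of the resulting proof depend on a rate of convergence for $\ee T(0,v)$. That rate is derived in \cite[Section 4]{chatterjee13} from Alexander's theory of approximation of subadditive functions \cite{alexander97}.

The proof below does not use that theory. Apart from the subadditive lemma, it quotes only Harris's inequality and Kesten's concentration bound at scale $|v|^{1/2}$.

\begin{thm}\label{main}
Let $d\ge2$. Suppose that the law of $t_e$ has no atoms and has a finite exponential moment. Let $\chi_a$ and $\xi_a$ be the infima of the real numbers $\chi'$ and $\xi'$, respectively, for which there is an $\alpha>0$ with
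\begin{align}
&\sup_{v\in \zz^d\setminus\{0\}} \ee\exp\bigl(\alpha |v|^{-\chi'}\,|T(0,v) - \ee T(0,v)|\bigr) < \infty, \tag{A1} \label{A1}\\
&\sup_{v\in \zz^d\setminus\{0\}} \ee\exp\bigl(\alpha |v|^{-\xi'}D(0,v)\bigr) < \infty. \tag{A2} \label{A2}
\end{align}
Let $\chi_b$ and $\xi_b$ be the suprema of the real numbers $\chi'$ and $\xi'$, respectively, for which
\begin{align}
&\liminf_{|v|\to\infty} |v|^{-2\chi'}\var T(0,v) > 0, \tag{A3} \label{A3}\\
&\liminf_{|v|\to\infty} |v|^{-\xi'}\,\ee D(0,v) > 0. \tag{A4} \label{A4}
\end{align}
Then $0\le \chi_b \le \chi_a \le 1/2$, $0\le \xi_b\le \xi_a \le 1$, and
\[
\chi_a\ge 2\xi_b-1,\qquad \chi_b\le 2\xi_a-1.
\]
In particular, if $\chi_a=\chi_b=\chi$ and $\xi_a=\xi_b=\xi$, then $\chi=2\xi-1$.
\end{thm}

The four exponents are those of \cite{chatterjee13}, and nearly gamma laws have densities, so this contains \cite[Theorem 1.1]{chatterjee13}. It says somewhat more, because the inequality $\chi_b\le 2\xi_a-1$ was previously obtained under the hypothesis $\chi_a=\chi_b$. One consequence is that $\xi_a\ge1/2$ in all dimensions. (Since $\xi_a$ is defined through tails, this is not a lower bound on the typical deviation.)

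Section \ref{sketch} outlines the argument and its sources. The a priori bounds are in Section \ref{apriori}, and the inequality $\chi_a\ge2\xi_b-1$ is in Section \ref{easy}. Section \ref{detour} contains the main estimate, from which $\chi_b\le 2\xi_a-1$ is deduced in Section \ref{hard}.

\section{Proof sketch}\label{sketch}

Write $h(x):=\ee T(0,x)$. To prove $\chi_a\ge 2\xi_b-1$, we take a point $v$ that minimizes $h(v)/|v|$ in a large ball. No shorter displacement has a smaller mean cost per unit of length. Hence going from $0$ to $v$ through a point at distance $r$ from the segment costs an extra amount of order at least $r^2/|v|$, which has to be paid for by fluctuations. This is the argument of Newman and Piza \cite{np95}, except that we minimize $h$ itself instead of its limit. As a result there is no approximation error to estimate.

For the other inequality, let $\mu$ be the time constant in the slowest direction, and call $T(x,y)-\mu|x-y|$ the excess. Suppose that geodesics of length $n$ stay within distance $r=n^{(1+\theta)/2}$ of a straight line, where $0<\theta<1$. Let $K$ be the best constant such that the positive part of the excess over distance $n$ has $L^2$ norm at most $Kn^\theta$, for all $n$ and all directions.

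Given $x$ with $|x|=n$, consider a detour from $0$ to $x$. It consists of a long middle piece, a few multiples of $r$ away from the straight line, and two end pieces shorter than $\ve n$. Its extra length is of order $r^2/n=n^\theta$. The middle piece is essentially independent of $T(0,x)$. So when bounding $T(0,x)$ we may \emph{condition the middle piece to be fast}, even if this is quite unlikely. Fast pieces are easy to find: cut a geodesic of twice the length at its middle, and keep the half with the smaller excess. Adding up the three pieces gives
\[
K\le \tfrac12\, 2^\theta K+2\ve^\theta K+C.
\]
For small $\ve$ this bounds $K$. (To know beforehand that $K$ is finite, we first replace $\mu$ by a slightly larger number.)

In the slowest direction the mean excess is bounded below. The same detour then shows that an excess far below $-n^\theta$ is very unlikely in that direction. With both tails under control, the variance is $O(n^{2\theta})$. Finally, $\theta$ cannot be arbitrarily small, because a short run of light edges would then violate the bound on the lower tail.

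Several ingredients are borrowed. The slowest direction is the direction $x_0$ of \cite[Proposition 5.1]{chatterjee13}. Joining two distant parallel routes by short end pieces is the idea of \cite{ad14}, which builds on \cite{lnp96, wuthrich98, johansson00}. Setting the cost of planting light edges against \eqref{A2}, and the bound \eqref{glower} below, come from \cite[Section 9]{chatterjee13}. Halving a geodesic is a familiar way to bound non-random fluctuations \cite{alexander93, hn01}, and inductions on scales that control random and non-random fluctuations together appear in \cite{bss23, ab26} for rotationally invariant models. What appears to be new is the conditioning in Lemma \ref{key} and the resulting contraction, which works for any $\theta$ as above, whatever the value of $\chi_a$.

\section{A priori bounds}\label{apriori}

The letters $C$ and $c$ denote positive constants whose values may vary. They may depend on $d$, on the law of $t_e$, and on the exponents that have been fixed. We write $[x]$ for a lattice point nearest to $x\in\rr^d$, $|x|_1$ for the $\ell^1$ norm, $\|X\|_p$ for the $L^p$ norm of a random variable, and $X_+:=\max\{X,0\}$.

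We use three standard facts. First, $h$ is symmetric and subadditive, and $h(x)\le C|x|$. By the subadditive lemma, $g(x):=\lim_k h(kx)/k$ exists and extends to a seminorm on $\rr^d$ (see \cite[Chapter 2]{adh17}). Since $h$ is Lipschitz, the convergence is uniform over directions, so that
\begin{equation}\label{gh}
g(x)\le h(x)\le g(x)+o(|x|),\qquad x\in\zz^d.
\end{equation}
Second, Harris's inequality \cite{harris60} says that $\ee(Z\mid A)\le \ee Z$ whenever $Z\ge0$ is a non-decreasing function of the weights and $A$ is a decreasing event of positive probability. Third, under the hypotheses of Theorem \ref{main},
\begin{equation}\label{kesten}
\pp\bigl(|T(0,v)-h(v)|\ge s|v|^{1/2}\bigr)\le Ce^{-cs}\qquad (v\ne0,\ s\ge0).
\end{equation}
This is Kesten's bound \cite[(1.15)]{kesten93}. In the form stated, with no upper limit on $s$, it follows for instance from \cite[Theorem 1.1]{dhs14}.

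By \eqref{kesten}, $\chi_a\le1/2$. Condition \eqref{A1} implies $\var T(0,v)\le C|v|^{2\chi'}$, and \eqref{A2} implies $\ee D(0,v)\le C|v|^{\xi'}$. Hence $\chi_b\le\chi_a$ and $\xi_b\le\xi_a$.

Let $L$ be the infimum of the support of $t_e$. Since $t_e>L$ almost surely, there is a $\kappa>0$ with $\ee\exp(1-(t_e-L)/(4\kappa))\le 1/(4d)$. Let $B_k$ be the event that some path of $k$ edges starting at $0$ has weight at most $(L+4\kappa)k$. Markov's inequality and a union bound give $\pp(B_k)\le(2d)^k(4d)^{-k}=2^{-k}$. Taking $k=|v|_1$ shows that $h(v)\ge(L+2\kappa)|v|_1$, and therefore
\begin{equation}\label{glower}
g(v)\ge (L+2\kappa)|v|_1.
\end{equation}
If $D(0,v)>s|v|$, then $G(0,v)$ has at least $k=\lceil s|v|\rceil$ edges, so either $B_k$ occurs or $T(0,v)>4\kappa k$. Bounding $T(0,v)$ by the weight of a fixed path of $|v|_1$ edges, we get
\[
\pp(D(0,v)>s|v|)\le 2^{-s|v|}+e^{(C-cs)|v|}.
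\]
Thus \eqref{A2} holds with $\xi'=1$. In particular $\xi_a\le1$ and $\|D(0,v)\|_2\le C|v|$.

Choose $c_1<c_2$ such that $\{t_e<c_1\}$ and $\{t_e>c_2\}$ have positive probability. A path from $0$ to $v\neq0$ uses exactly one of the $2d$ edges at the origin. So, given the other weights, $T(0,v)$ is larger by at least $c_2-c_1$ when these edges all weigh more than $c_2$ than when they all weigh less than $c_1$. Hence $\var T(0,v)\ge c$, and $\chi_b\ge0$.

Lastly, the three vertices at a turn of a lattice path span a triangle of width $1/\sqrt2$. So $D(0,v)\ge1/4$ unless $G(0,v)$ is a segment of a coordinate axis. Fix $k$ with $(k+2)c_1<kc_2$, and let $v$ lie on an axis, with $|v|\ge k$. With probability at least $c$, the first $k$ edges of the segment each weigh more than $c_2$, while the $k+2$ edges of a parallel bypass each weigh less than $c_1$. In that case the segment is not the geodesic. Hence $\ee D(0,v)\ge c$ whenever $|v|\ge k$, and $\xi_b\ge0$.

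\section{Proof of $\chi_a\ge 2\xi_b-1$}\label{easy}

Fix $\chi'$ and $\theta$ with $\chi_a<\chi'<\theta<1$, and let $N$ be large. Among the lattice points that minimize $h(v)/|v|$ over $0<|v|\le N$, choose one of largest norm. Call it $v$, and put $n:=|v|$ and $\nu:=h(v)/n$. Since $h(2v)\le2h(v)$, we have $n>N/2$. By \eqref{gh} and \eqref{glower}, $\nu\ge2\kappa$.

Let $E$ be the event that $T(0,u)$ and $T(v,v+u)$ are both within $n^\theta$ of $h(u)$, for every $u\in\zz^d$ with $|u|\le n$. By \eqref{A1},
\[
\pp(E^c)\le Cn^d\exp(-cn^{\theta-\chi'})\le n^{-2}.
\]
Suppose that $E$ occurs. Then $T(0,u)\ge\nu|u|-n^\theta$ for $|u|\le n$. A path from $0$ to a point of norm greater than $n$ has a vertex $u$ with $n-1<|u|\le n$. So for all $w\in\zz^d$,
\[
T(0,w)\ge\nu\min\{|w|,n\}-\nu-n^\theta.
\]
The same bound holds for $T(v,w)$, with $|v-w|$ in place of $|w|$. If $w$ is a vertex of $G(0,v)$, then $T(0,w)+T(w,v)=T(0,v)\le\nu n+n^\theta$, and therefore
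\[
\min\{|w|,n\}+\min\{|v-w|,n\}\le n+R,\qquad R:=2+3n^\theta/\nu.
\]
Note that $R\le Cn^\theta<n$. Let $r$ be the distance from $w$ to the segment between $0$ and $v$. If one of $|w|$ and $|v-w|$ is at least $n$, the other is at most $R$, and so $r\le R$. Otherwise $w$ projects orthogonally onto the segment, and
\[
\sqrt{n^2+4r^2}\le|w|+|v-w|\le n+R.
\]
In both cases $r\le\sqrt{nR}$. Thus $D(0,v)\le\sqrt{nR}$ on $E$, and
\[
\ee D(0,v)\le\sqrt{nR}+\|D(0,v)\|_2\,\pp(E^c)^{1/2}\le Cn^{(1+\theta)/2}.
\]
As $n$ can be arbitrarily large, \eqref{A4} gives $\xi_b\le(1+\theta)/2$. Now let $\theta\downarrow\chi_a$.

\section{Detour bounds}\label{detour}

Assume in this section that $\xi_a<1$. Fix $\xi'$ and $\theta$ with
\begin{equation}\label{param}
\xi_a<\xi'<1,\qquad 0<\theta<1,\qquad \theta\ge2\xi'-1.
\end{equation}
Put $\delta:=(\xi'-\xi_a)/3$, and choose $\ve=\ve(\theta)\in(0,1/2)$ so small that
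\[
\rho:=2^{\theta-1}+2\ve^\theta<1.
\]
Given a length $n$, we write $r:=n^{\xi'}$. Then $r\to\infty$, $r=o(n)$ and $r^2/n\le n^\theta$. By \eqref{A2} with the exponent $\xi_a+\delta/2$, for all large $n$,
\begin{equation}\label{tube}
\pp(D(0,u)>r)\le e^{-n^{2\delta}}\qquad\text{whenever } 0<|u|\le2n.
\end{equation}
Let $\mu:=\max_{|x|=1}g(x)$, which is positive by \eqref{glower}. For $\lambda\in[\mu,2\mu]$, define
\[
W_\lambda(x,y):=T(x,y)-\lambda|x-y|,\qquad
K_\lambda:=\sup_{x\in\zz^d\setminus\{0\}}\frac{\|W_\lambda(0,x)_+\|_2}{|x|^\theta}\in[0,\infty].
\]
The constants $C$ and $c$, and the meaning of `large $n$', do not depend on $\lambda$.

\begin{lmm}\label{key}
Let $x,y\in\zz^d$, with $n:=|x|$ large and $|y-(1-\ve)x|\le2r$. If $\lambda\in[\mu,2\mu]$ and $s\in\rr$ satisfy $\pp(W_\lambda(0,y)\le s)\ge e^{-n^\delta}$, then
\[
\|(W_\lambda(0,x)-s)_+\|_2\le(2\ve^\theta K_\lambda+C)\,n^\theta.
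\]
\end{lmm}

\begin{figure}[ht]
\begin{tikzpicture}
\fill[gray!15] (-0.6,-0.7) rectangle (10.6,0.55);
\draw[dotted] (-0.6,0.55)--(10.6,0.55);
\draw plot[smooth] coordinates {(0,0) (2,0.3) (4,-0.3) (6,0.25) (8,-0.25) (10,0)};
\draw[very thick] plot[smooth] coordinates {(1.5,1.6) (3,1.9) (5,1.3) (7,1.7) (8.5,1.4)};
\draw[dashed] (0,0)--(1.5,1.6) (8.5,1.4)--(10,0);
\fill (0,0) circle (2pt) node[below] {$0$};
\fill (10,0) circle (2pt) node[below] {$x$};
\fill (1.5,1.6) circle (2pt) node[above] {$p$};
\fill (8.5,1.4) circle (2pt) node[above right] {$q=p+y$};
\node at (6,-0.4) {$H$};
\end{tikzpicture}
\caption{Conditioning the thick path to be fast does not affect the weights in the half-space $H$, and can only help the two dashed pieces.}
\label{fig}
\end{figure}

\begin{proof}
Let $z$ be a unit vector orthogonal to $x$. Put $p:=[\ve x/2+5rz]$ and $q:=p+y$ (see Figure \ref{fig}). The vectors $p$, $y$ and $x-q$ add up to $x$, and lie within $8r$ of $\ve x/2$, $(1-\ve)x$ and $\ve x/2$, respectively. So each has a component $a\ge\ve n/4$ along $x$, and an orthogonal component of length $b\le8r$. Using $\sqrt{a^2+b^2}\le a+b^2/(2a)$, we get
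\begin{equation}\label{length}
|p|+|y|+|x-q|\le n+Cn^\theta.
\end{equation}
Also $|p|\le\ve n$, $|x-q|\le\ve n$ and $|y|\le n$.

Let $H:=\{u\in\rr^d:u\cdot z\le r\}$. Let $T^H$ be the infimum of the weights of the paths from $0$ to $x$ inside $H$, and put $\Delta:=T^H-T(0,x)\ge0$. Then $\Delta=0$ unless $D(0,x)>r$. Moreover, $\Delta$ is at most the weight of a fixed path in $H$ with at most $Cn$ edges. So by \eqref{tube},
\begin{equation}\label{Delta}
\|\Delta\|_2\le\|\Delta\|_4\,\pp(D(0,x)>r)^{1/4}\le Cn\,e^{-n^{2\delta}/4}.
\end{equation}
Let $A$ be the event that some path from $p$ to $q$ avoids $H$ and has weight at most $\lambda|y|+s$. Both $p\cdot z$ and $q\cdot z$ exceed $2r$, so $G(p,q)$ avoids $H$ if $D(p,q)\le r$. By translation invariance, the hypothesis and \eqref{tube},
\begin{equation}\label{PA}
\pp(A)\ge e^{-n^\delta}-e^{-n^{2\delta}}\ge\tfrac12e^{-n^\delta}.
\end{equation}
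On $A$ we have $T(0,x)\le T(0,p)+\lambda|y|+s+T(q,x)$, and hence, by \eqref{length},
\[
(T^H-\lambda n-s)_+\le W_\lambda(0,p)_++W_\lambda(q,x)_++\Delta+Cn^\theta.
\]
Take $L^2$ norms with respect to $\pp(\,\cdot\mid A)$. The left side is independent of $A$, so its norm is unchanged by the conditioning, and is at least $\|(W_\lambda(0,x)-s)_+\|_2$. The first two terms on the right are non-decreasing in the weights, and $A$ is a decreasing event. By Harris's inequality, applied to their squares, each has conditional norm at most $K_\lambda(\ve n)^\theta$. The conditional norm of $\Delta$ is at most $\|\Delta\|_2\,\pp(A)^{-1/2}$, which is at most $1$ by \eqref{Delta} and \eqref{PA}.
\end{proof}

\begin{prop}\label{upper}
$K_\mu<\infty$.
\end{prop}

\begin{proof}
Fix $\lambda\in(\mu,2\mu]$ and put $\eta:=(\lambda-\mu)/2$. By \eqref{gh}, all but finitely many $x$ satisfy $h(x)\le(\lambda-\eta)|x|$. For these $x$,
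\[
W_\lambda(0,x)_+\le\bigl(T(0,x)-h(x)-\eta|x|\bigr)_+\le\frac{(T(0,x)-h(x))^2}{\eta|x|}.
\]
By \eqref{kesten}, the right side has $L^2$ norm at most $C/\eta$. Thus $K_\lambda<\infty$. It remains to find a bound that does not depend on $\lambda$.

Take $x\in\zz^d$ with $n=|x|$ large, and define
\[
v:=[2(1-\ve)x],\qquad s:=\tfrac12\bigl(K_\lambda(2n)^\theta+1\bigr).
\]
Let $Y$ be the set of lattice points within distance $2r$ of $(1-\ve)x$. Since $|v|\le2n$, we have $h(v)-\lambda|v|\le K_\lambda(2n)^\theta$. So by Markov's inequality,
\[
\pp(W_\lambda(0,v)\le2s)\ge\pp(T(0,v)\le h(v)+1)\ge\frac1{h(v)+1}.
\]
Together with \eqref{tube}, this shows that with probability at least $c/n$ we have both $W_\lambda(0,v)\le2s$ and $D(0,v)\le r$. In that case $G(0,v)$ has a vertex $w$ with $|w-v/2|\le r+1$. Both $w$ and $v-w$ belong to $Y$. Also, since $w$ is on the geodesic and $|w|+|v-w|\ge|v|$,
\[
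W_\lambda(0,w)+W_\lambda(w,v)\le W_\lambda(0,v)\le2s.
\]
One of the two terms on the left is therefore at most $s$. A union bound and translation invariance give
\[
\frac cn\le2\sum_{y\in Y}\pp(W_\lambda(0,y)\le s).
\]
As $Y$ has at most $Cn^d$ points, some $y\in Y$ satisfies
\[
\pp(W_\lambda(0,y)\le s)\ge cn^{-d-1}\ge e^{-n^\delta}.
\]
Lemma \ref{key} now yields
\[
\|W_\lambda(0,x)_+\|_2\le s+(2\ve^\theta K_\lambda+C)n^\theta\le(\rho K_\lambda+C)n^\theta.
\]
The remaining $x$ form a finite set that does not depend on $\lambda$, and for them $\|W_\lambda(0,x)_+\|_2\le\|T(0,x)\|_2\le C$. Hence $K_\lambda\le\rho K_\lambda+C$. Since $K_\lambda$ is finite, $K_\lambda\le C/(1-\rho)$. Letting $\lambda\downarrow\mu$ for each fixed $x$ gives the same bound for $K_\mu$.
\end{proof}

\section{Proof of $\chi_b\le2\xi_a-1$}\label{hard}

If $\xi_a=1$, the inequality follows from $\chi_b\le1/2$. So let $\xi_a<1$, and keep the notation of Section \ref{detour}, with $W:=W_\mu$. Choose a unit vector $x_0$ with $g(x_0)=\mu$, and put $y_m:=[mx_0]$ for real $m>0$. We claim that there is a constant $C_1$ such that, for all large $m$,
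\begin{equation}\label{lower}
\pp\bigl(W(0,y_m)\le-C_1m^\theta\bigr)<e^{-m^\delta}.
\end{equation}
Let $x:=y_{m/(1-\ve)}$ and $n:=|x|$. Then $m\le n\le3m$ and $|y_m-(1-\ve)x|\le C$. By \eqref{gh} and the choice of $x_0$,
\[
\ee W(0,x)\ge g(x)-\mu|x|\ge-C.
\]
If $s$ is any number with $\pp(W(0,y_m)\le s)\ge e^{-m^\delta}$, then Lemma \ref{key} and Proposition \ref{upper} give
\[
-C-s\le\ee W(0,x)-s\le\|(W(0,x)-s)_+\|_2\le Cm^\theta.
\]
So $s\ge-Cm^\theta$, which proves \eqref{lower}.

Proposition \ref{upper} bounds the positive part of $W(0,y_m)$. The negative part is bounded by \eqref{lower} and the trivial estimate $W(0,y_m)\ge-\mu|y_m|$. Therefore
\begin{align*}
\var T(0,y_m)&\le\ee\bigl(W(0,y_m)^2\bigr)\\
&\le K_\mu^2|y_m|^{2\theta}+C_1^2m^{2\theta}+\mu^2|y_m|^2e^{-m^\delta}\le Cm^{2\theta}.
\end{align*}
By \eqref{A3}, it follows that $\chi_b\le\theta$.

Next we show that $\delta\le\theta$. Suppose not, and put $\ell:=m^{(\theta+\delta)/2}$, so that $m^\theta=o(\ell)$ and $\ell=o(m^\delta)$. Fix a path from $0$ to $y_\ell$ with $|y_\ell|_1$ edges. With probability at least $e^{-C\ell}$, each of its edges weighs at most $L+\kappa$. In that case, by \eqref{glower},
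\[
W(0,y_\ell)\le(L+\kappa)|y_\ell|_1-g(y_\ell)\le-\kappa|y_\ell|_1\le-\kappa\ell/2.
\]
By Proposition \ref{upper} and Markov's inequality, $W(y_\ell,y_m)\le Cm^\theta$ with probability at least $1/2$. Both events are decreasing, so by Harris's inequality they occur together with probability at least $\frac12e^{-C\ell}$. When they do, since $|y_\ell|+|y_m-y_\ell|\le|y_m|+C$, we have
\[
W(0,y_m)\le W(0,y_\ell)+W(y_\ell,y_m)+C\le-\kappa\ell/2+Cm^\theta.
\]
For large $m$ this contradicts \eqref{lower}.

We have shown that $\theta\ge\max\{\chi_b,\delta\}$ whenever \eqref{param} holds, where the positive number $\delta=(\xi'-\xi_a)/3$ does not depend on $\theta$. Take any $\xi'\in(\xi_a,1)$. If $2\xi'-1\le0$, then $\theta=\delta/2$ would satisfy \eqref{param}, which is impossible. So $\theta=2\xi'-1$ satisfies \eqref{param}, and $\chi_b\le2\xi'-1$. Letting $\xi'\downarrow\xi_a$ completes the proof of Theorem \ref{main}. \qed

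\end{document}
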